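\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\pr}{\mathbb P}
\DeclareMathOperator{\Vol}{Vol}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.4em}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}
\title[Fluctuations in long-range FPP]{Fluctuations and Strict Convexity in the Linear Regime of Inhomogeneous Long-Range First-Passage Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider first-passage percolation on $\Z^d$, $d\ge2$, with passage times $|x-y|^\alpha\omega_{xy}/(V_xV_y)$ between all pairs of vertices. The vertex weights $V$ have upper-tail exponent $\gamma$, the noises $\omega$ have lower-tail exponent $\theta$, and nearest-neighbor passage times are bounded. Put $\beta=(\gamma\wedge\theta)(\alpha-1)-2d$, so that the linear regime is $\beta>0$. For $0<\beta<1$ we determine the order of the fluctuations of $T(0,x)$, up to constants, in every direction and with no hypothesis on the limit shape. It is the scale $t$ at which the region $\{z:\mu(z)+\mu(x-z)\le\mu(x)+t\}$, where $\mu$ is the time constant, is expected to contain one fast edge of length $t$. The same expected number gives matching upper and lower bounds for the lower tail of the passage time and for the longest edge of the geodesic, and it governs the wandering of the geodesic. We deduce that the limit shape is strictly convex in every dimension. In a direction of nondegenerate curvature the fluctuation exponent is $\chi=(d+1)/(d+1+2\beta)$ and the wandering exponent is $(1+\chi)/2$.
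\end{abstract}
\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction and Main Results}

\subsection{The model}
Fix $d\ge2$ and $\alpha>0$, and let $|\cdot|$ be the $\ell_1$ norm. Give each vertex $x\in\Z^d$ a weight $V_x$ and each pair $\{x,y\}$ a noise $\omega_{xy}$. Both families are i.i.d.\ with values in $(0,\infty)$, and they are independent of each other. The edge $xy$ has passage time
\[
W_{xy}=\frac{|x-y|^\alpha\,\omega_{xy}}{V_xV_y},
\]
and $T(x,y)$ is the infimum of the total passage time over finite paths from $x$ to $y$. A minimizing path is a \emph{geodesic}.

This model is due to Chatterjee, Dey and Kim \cite{CDK}, and for $V\equiv1$ it is the long-range model of Chatterjee and Dey \cite{CD16}. The paper \cite{CDK} proposes five growth phases and proves upper bounds in each. In the last phase, Regime V, passage times grow linearly. There one meets the central questions of first-passage percolation: how large the fluctuations of $T$ are, how far geodesics wander, and whether the limit shape is strictly convex. The final section of \cite{CDK} asks about the longest edge and the transverse fluctuations of geodesics, and about strict convexity. We answer these questions, and find the order of the fluctuations of $T$, in the first part of Regime V.

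\subsection{Assumptions}
The following are in force throughout.
\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=3em]
\item \textbf{Tails.} $\pr(V>v)\asymp v^{-\gamma}$ for $v\ge1$, and $\pr(\omega\le s)\asymp s^\theta$ for $0<s\le1$. We also allow $V\equiv1$, with $\gamma=\infty$.
\item \textbf{Nearest neighbors.} For a fixed $b<\infty$, a nearest-neighbor edge $e$ has passage time $W_e\wedge b$. If $V$ is bounded away from $0$, $\omega$ is bounded and $b$ is large, this does not alter the model. Pareto weights with uniform noises are an example.
\item \textbf{Range of $\alpha$.} With $\kappa=\gamma\wedge\theta$ and $\beta=\kappa(\alpha-1)-2d$, we have $0<\beta<1$. That is,
\[
1+\frac{2d}{\kappa}<\alpha<1+\frac{2d+1}{\kappa}.
\]
\end{enumerate}
The left inequality defines Regime V. Both of its sectors, hub-dominated ($\gamma<\theta$) and edge-dominated ($\gamma>\theta$), are covered, as is the line between them.

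\subsection{The fluctuation scale and summary of the main results}
The time constant $\mu(x)=\lim_N N^{-1}\E T(0,\lfloor Nx\rfloor)$ is a norm on $\R^d$ (Lemma~\ref{lem:length}). Its unit ball is the \emph{limit shape}. For $t>0$ define the \emph{spindle} and its centered copy by
\[
S(x,t)=\{z\in\R^d:\mu(z)+\mu(x-z)\le\mu(x)+t\},\qquad Q(x,t)=S(x,t)-x/2 .
\]
Let $\nu=0$ if $\theta<\gamma$, $\nu=1$ if $\gamma<\theta$, and $\nu=2$ if $\gamma=\theta$. Put
\begin{equation}\label{eq:def}
\begin{gathered}
g(t)=\sup_{s\ge t}s^{-\beta}(1+\log s)^\nu\quad(t\ge1),\qquad w(x,t)=t^{-d}\Vol S(x,t),\\
\Psi_x(t)=g(t)\,w(x,t),\qquad h(x)=\inf\{t\ge1:\Psi_x(t)\le1\}.
\end{gathered}
\end{equation}
We prove that $T(0,x)$ fluctuates on the scale $h(x)$ around $\mu(x)$, uniformly in the direction of $x$. For $t$ above that scale, three events each have probability of order $\Psi_x(t)$: the passage time falls $t$ below $\mu(x)$; the geodesic has an edge longer than $t$; the geodesic leaves a given region much smaller than $S(x,t)$. For the last event this is a lower bound, and the matching upper bound holds for leaving a fixed dilate of $S(x,t)$. We also prove that the limit shape is strictly convex. Precise statements are in Section~\ref{sec:results}.

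\subsection{Heuristics behind the fluctuation scale}
A cube of side $t$ contains a fast edge of length about $t$ with probability of order $g(t)$. Such an edge saves a time of order $t$. A geodesic from $0$ to $x$ profits from it only if the detour costs less than that, which places the edge in $S(x,t)$. The spindle holds $w(x,t)$ cubes, so $\Psi_x(t)$ is the expected number of usable edges of length $t$. The longest usable edge therefore has length about $h(x)$.

The difficulty lies in the shorter edges. Their total saving is much larger than $h(x)$, and one must show that it is absorbed in $\mu(x)$ up to an error $O(h(x))$. Whatever the limit shape is, $h(x)\ge c|x|^{1/(1+\beta)}$. The condition $\beta<1$ puts this above $|x|^{1/2}$, the size of a sum of independent local errors.

\subsection{Related work}
\step{Long-range first-passage percolation.} For $V\equiv1$ and exponential noises, linear growth and a shape theorem are in \cite{CD16}. Lower bounds on the growth rate in the inhomogeneous model are announced in \cite{CDK}; we include a short proof that $\mu>0$ because we need its quantitative form. The closest work is \cite{CD26}, which treats $d=1$ and $V\equiv1$ by regeneration. It obtains stable limits on the scale $n^{1/(1+\beta)}$ for $0<\beta<1$, and Gaussian limits for $\beta>1$. For $d\ge2$ it offers a heuristic that counts $n^d$ candidate endpoints, which corresponds to the scale $n^{d/(d+\beta)}$. Corollary~\ref{cor:exp} shows that the true scale is smaller in every direction.

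\step{Heavy-tailed growth and polymers.} Balancing one large reward against a quadratic detour is the Flory argument of Zhang \cite{Zha}, Krug \cite{Kru} and Biroli, Bouchaud and Potters \cite{BBP}. Our exponent $\chi$ is the one it predicts for rewards of tail index $d+\beta$. Rigorous scaling limits are known for directed models with heavier tails, where the time constant is infinite \cite{HM,BT}. Baslingker, Spivak and Vir\'ag \cite{BSV} estimate the time constant of last-passage percolation by an exponential sum over inserted points, one weight scale at a time. Lemma~\ref{lem:count} uses a sum of the same kind.

\step{Nearest-neighbor and isotropic models.} Results relating fluctuations to wandering usually assume curvature of the limit shape or the existence of exponents \cite{NP,Cha}, or they use rotation invariance \cite{BSS}; see the survey \cite{ADH}. Strict convexity for planar nearest-neighbor exponential weights is proved in the preprint \cite{OAI}. We borrow three ideas from this literature: the use of the geodesic as a certificate in concentration inequalities \cite{Tal}, greedy lattice animal bounds \cite{Mar}, and Alexander's convex hull approximation \cite{Ale}.

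\subsection{Our contributions}
\begin{enumerate}
\item A \emph{jump budget} (Proposition~\ref{prop:budget}) bounds the sum of the squared edge lengths of any nearly optimal path. It comes from a linear system of inequalities, one per scale, and needs no information on the limit shape.
\item We bound $\E T(0,x)-\mu(x)$ by $Ch(x)$ with no logarithmic loss (Proposition~\ref{prop:mean}). Spindles take the place of the cylinders used under a curvature assumption.
\item The two-sided fluctuation bounds force an inequality for $h$ that a flat piece of the limit shape would violate. This gives strict convexity.
\end{enumerate}

\subsection{Notation}
Constants $c,C\in(0,\infty)$ depend only on $d,\alpha,b$ and the two laws, and may change from line to line. The symbol $\asymp$ means equality up to such constants. The letter $Y$ denotes a nonnegative random variable with $\E e^Y\le C$. It may change from line to line and may depend on deterministic parameters, but never on a path. By Jensen's inequality, a convex combination of such variables is again one. For a symmetric convex body $Q$, $\|\cdot\|_Q$ is the norm with unit ball $Q$.

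\subsection{Roadmap}
Section~\ref{sec:results} states the results. Sections~\ref{sec:aux} and~\ref{sec:geom} contain probabilistic and geometric lemmas, and Section~\ref{sec:master} proves the two main estimates. The theorems are deduced in Sections~\ref{sec:proofs} and~\ref{sec:shape}. Section~\ref{sec:open} lists what remains open.

\section{Main Results}\label{sec:results}

\subsection{Passage times}
\begin{thm}[Order of the fluctuations]\label{thm:T}
Assume \textup{(A1)--(A3)}. For all $x\in\Z^d$ with $|x|\ge C$:
\begin{enumerate}
\item $\pr\big(T(0,x)\ge\mu(x)+s\,h(x)\big)\le Ce^{-cs^2}$ for $s\ge0$;
\item $\pr\big(T(0,x)\le\mu(x)-t\big)\asymp\Psi_x(t)$ for $h(x)\le t\le c|x|$;
\item $\E|T(0,x)-\mu(x)|\asymp\E|T(0,x)-\E T(0,x)|\asymp h(x)$.
\end{enumerate}
\end{thm}

\subsection{Geodesics}
\begin{thm}[Longest edge and wandering]\label{thm:G}
Assume \textup{(A1)--(A3)}. Let $x\in\Z^d$, $|x|\ge C$ and $Ch(x)\le t\le c|x|$, and consider the geodesics from $0$ to $x$.
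\begin{enumerate}
\item The probability that some geodesic has an edge longer than $t$ is of order $\Psi_x(t)$. So is the probability that every geodesic has one.
\item The probability that some geodesic leaves $x/2+CQ(x,t)$ is at most $C\Psi_x(t)$.
\item Let $\mathcal A\subset\Z^d$ be a set whose $t$-neighborhood covers at most a fraction $c$ of the volume of $S(x,t)$. With probability at least $c\Psi_x(t)$, no geodesic is contained in $\mathcal A$.
\end{enumerate}
\end{thm}

\subsection{The limit shape and the exponents}
\begin{thm}[Strict convexity]\label{thm:convex}
Assume \textup{(A1)--(A3)}. The boundary of the limit shape contains no line segment.
\end{thm}

Set
\[
\chi=\frac{d+1}{d+1+2\beta},\qquad h_*(n)=n^\chi(\log n)^{2\nu\chi/(d+1)} .
\]

\begin{cor}[Exponents]\label{cor:exp}
Assume \textup{(A1)--(A3)}, let $|u|=1$ and let $n\to\infty$.
\begin{enumerate}
\item For every $u$, $\;cn^{1/(1+\beta)}\le h(nu)=o\big(n^{d/(d+\beta)}(\log n)^{\nu/(d+\beta)}\big)$.
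\item Suppose that $\mu$ has a second-order expansion at $u$, as it does for almost every $u$. Then $h(nu)\ge c\,h_*(n)$, and $h(nu)\asymp h_*(n)$ if and only if the Hessian at $u$ has rank $d-1$. In that case, for $Ch_*(n)\le t\le cn$, a geodesic from $0$ to $\lfloor nu\rfloor$ reaches distance $\sqrt{nt}$ from the line $\R u$ with probability of order $g(t)(n/t)^{(d+1)/2}$. Here the constants may depend on $u$.
\item For every large $n$ there is $u_n$ with $|u_n|=1$ and $h(nu_n)\asymp h_*(n)$.
\end{enumerate}
\end{cor}

Thus the fluctuations exceed $\sqrt n$ by a power of $n$ in every direction. In the hub-dominated sector they carry a logarithmic factor that is absent in the edge-dominated one.

\section{Auxiliary Lemmas}\label{sec:aux}

\subsection{Walks and jumps}
Call an edge $e$ a \emph{jump} if $W_e\le b|e|$. From now on a \emph{path} is a finite sequence of steps of two kinds: jumps, of cost $W_e$, and straight \emph{walks} between arbitrary points $z,z'\in\R^d$, of cost $b|z-z'|$. Write $T(\pi)$ for the cost of a path and $L(\pi)$ for its total length. Minimizing the cost defines $T$ on $\R^d\times\R^d$, with $T(z,z')\le b|z-z'|$.

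By (A2), this agrees with the original $T$ on lattice points, and a lattice geodesic consists of jumps and walks of length one. We prove all passage-time estimates for real endpoints. Let $T_K$ be the passage time using only jumps of length at most $K$, with $T_\infty=T$.

A path, or a family of paths, is \emph{admissible} if each vertex is an endpoint of at most two of its jumps in total. Erasing loops makes a path admissible. Among any $N$ jumps of an admissible path, at least $N/3$ can be chosen pairwise vertex-disjoint. A jump has \emph{scale} $K$ if its length lies in $(K/2,K]$, and $N_K(\pi)$ counts the jumps of scale $K$. Finally, put
\[
P_K(\pi)=\sum_{\text{jumps }e\text{ of }\pi}\min\{|e|^2/K,\ |e|\}.
\]

Lattice translations preserve the law, so $|\E T_K(z,z+x)-\E T_K(0,x)|\le2db$. By subadditivity, $\mu_K(x)=\lim_NN^{-1}\E T_K(0,Nx)$ exists and is a seminorm. It decreases to $\mu$ as $K\to\infty$, and
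\begin{equation}\label{eq:subadd}
\mu(x)\le b|x|,\qquad \E T_K(z,z+x)\ge\mu(x)-C .
\end{equation}
The function $g$ is continuous and nonincreasing, and for $\lambda,t\ge1$
\begin{equation}\label{eq:g}
c\lambda^{-\beta}g(t)\le g(\lambda t)\le C\lambda^{-\beta/2}g(t).
\end{equation}

\subsection{Three estimates}
\begin{lem}[Density of jumps]\label{lem:density}
\leavevmode
\begin{enumerate}
\item For $K\ge1$, the expected number of jumps of scale $K$ at a given vertex is at most $CK^{-d}g(K)$.
\item Fix $M\ge1$. Let $D,D'$ be disjoint cubes of side $t/M$ whose union has diameter at most $Mt$. For large $t$, with probability at least $c_Mg(t)$ there are vertices $u\in D$ and $v\in D'$ with $W_{uv}\le t$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $V'$ be an independent copy of $V$. For $y\ge1$ we have $\pr(VV'>y)\le Cy^{-\gamma}(1+\log y)$. Hence for $s\le1$,
\[
\pr(\omega\le sVV')\le C\E\min\{1,(sVV')^\theta\}\le Cs^\kappa(1+\log(1/s))^\nu .
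\]
So an edge of scale $K$ is a jump with probability at most $CK^{-2d}g(K)$.

(ii) Put $s=t(Mt)^{-\alpha}$. Call $uv$ \emph{special} if $\omega_{uv}\le sV_uV_v$ and $V_u,V_v\in I$, for the set $I$ chosen below. Special edges between $D$ and $D'$ have $W_{uv}\le t$.

If $\theta<\gamma$, let $I\subset(0,\infty)$ be a compact interval with $\pr(V\in I)>0$. An edge is then special with probability of order $s^\theta$.

If $\gamma\le\theta$, let $I=[s^{-1/2+\eta},\infty)$. Since $\gamma(\alpha-1)>2d$, we can take $\eta>0$ so small that $\pr(V\in I)=o(t^{-d})$. The interval $[s^{-1/2+\eta},s^{-1/2}]$ contains $c\log(1/s)$ disjoint ranges $(a,Ca]$, each of $V$-probability at least $ca^{-\gamma}$. If $\gamma<\theta$, each range contributes $cs^\gamma$, through $V_u\in(a,Ca]$, $V_v\ge1/(sa)$ and $\omega_{uv}\le1$. If $\gamma=\theta$, each pair of ranges contributes $cs^\gamma$, through $\omega_{uv}\le saa'$.

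In all cases the number $\mathcal N$ of special edges between $D$ and $D'$ has mean of order $g(t)$. Given that an edge is special, an adjacent edge is special with probability $o(t^{-d})$. Thus $\E\mathcal N^2\le2\E\mathcal N+(\E\mathcal N)^2$ for large $t$, and the second moment method applies.
\end{proof}

\begin{lem}[Lengths of paths]\label{lem:length}
Fix $z\in\R^d$ and $K\ge1$. Every admissible path $\pi$ from $z$ with jumps of length at most $K$ satisfies
\begin{equation}\label{eq:length}
L(\pi)\le CT(\pi)+CKY .
\end{equation}
Moreover, $\mu$ is a norm, the infima defining $T$ and $T_K$ are almost surely attained, and $\mu_K(x)-\mu(x)\le CK^{-\beta/2d}|x|$.
\end{lem}

\begin{proof}
For $0<\eps\le b$, call $e$ \emph{cheap} if $W_e\le\eps|e|$. Let $\rho_\eps(r)$ be the expected number of cheap jumps of scale $r$ at a vertex, and suppose that $s=C\rho_\eps(r)^{1/d}\le1$. With $v_0=z$, sum $\exp(m-s\sum_{i=1}^m|u_i-v_{i-1}|)$ over all $m\ge0$ and all sequences $(u_iv_i)_{i\le m}$ of vertex-disjoint cheap jumps of scale $r$. The sum has mean at most $\sum_m(C'\rho_\eps(r)s^{-d})^m\le2$, if the constant in $s$ is large. Let $Y_r$ be its logarithm. Then every admissible path from $z$ has at most
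\begin{equation}\label{eq:animal}
C\rho_\eps(r)^{1/d}L(\pi)+3Y_r
\end{equation}
cheap jumps of scale $r$.

We use the scales $r=2^{-j}K\ge1$. By Lemma~\ref{lem:density}, $r\rho_\eps(r)^{1/d}\le Cr^{-\beta/2d}$, and $\rho_\eps(r)\to0$ as $\eps\to0$, locally uniformly in $r$. So for a small $\eps$ independent of $K$, the cheap jumps of $\pi$ have total length at most $L(\pi)/2+CKY$. The other steps have total length at most $T(\pi)/\eps$. This proves \eqref{eq:length}.

Fix $\eta>0$. With probability tending to one as $n\to\infty$, no jump longer than $\eta n$ touches the ball of radius $n$ about $0$. On that event, \eqref{eq:length} shows that reaching distance $n$ from $0$ takes time at least $cn-C\eta nY$. Taking $\eta$ small gives $\mu(x)\ge c|x|$. It also shows that the exit times from these balls, which increase with $n$, tend to infinity almost surely. Hence the infima are attained.

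Finally, let $C\le K<K'$, and apply \eqref{eq:animal} with $\eps=b$ to a $T_{K'}$-geodesic from $0$ to $Nx$. Its jumps longer than $K$ have expected total length at most $CK^{-\beta/2d}N|x|+CK'$. Replace them by walks, divide by $N$, and let $N\to\infty$ and then $K'\to\infty$. For $K<C$ the last claim follows from $\mu_K\le b|\cdot|$.
\end{proof}

We use Marton's transportation inequality \cite{Mtn}, in the form given by \cite[Theorem 1]{Sam} for independent coordinates. Let $\mathbf P$ be a product of finitely many laws, and let $\mathbf P'$ have relative entropy $H$ with respect to it. Over couplings $(\zeta,\zeta')$ of $\mathbf P$ and $\mathbf P'$,
\begin{equation}\label{eq:marton}
\inf\sum_j\E\big[\pr(\zeta_j\ne\zeta_j'\mid\zeta')^2\big]\le2H,\qquad
\inf\sum_j\E\big[\pr(\zeta_j\ne\zeta_j'\mid\zeta)^2\big]\le2H .
\end{equation}
Given $\xi\in\R^d$, put $X_K(a,a')=T_K(a,a')-\xi\cdot(a'-a)$ and $X=X_\infty$. For a path $\pi$ from $a$ to $a'$, put $X(\pi)=T(\pi)-\xi\cdot(a'-a)$. Let $C_1=b+3b^2$.

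\begin{lem}[Concentration]\label{lem:conc}
\leavevmode
\begin{enumerate}
\item Let $1\le K'\le K$. For finitely many pairs of bounded sets $A_i,B_i\subset\R^d$, let $f=\sum_i\inf_{a\in A_i,a'\in B_i}X_K(a,a')$. Then
\[
\E\exp\Big(\frac1{K'}\sup\Big\{\E f-\sum_i\big[X(\pi_i)+C_1P_{K'}(\pi_i)\big]\Big\}\Big)\le1,
\]
where the supremum is over admissible families of paths $\pi_i$ from $A_i$ to $B_i$.
\item Let $f$ be $T_K(z,z')$ computed with jumps inside a finite set $\Lambda$, and let $\pi$ be an admissible minimizer. Then $\E e^{\lambda(f-\E f)}\le\exp(3b^2\lambda^2K\E P_K(\pi))$ for $\lambda\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Replacing a jump $e$ longer than $K'$ by a walk costs at most $b|e|$. So it suffices to treat families with jumps of length at most $K'$, with $3b^2$ in place of $C_1$. By monotone convergence we may keep all jumps inside a finite set $\Lambda$. The corresponding version $f_\Lambda$ of $f$ satisfies $f_\Lambda\ge f$, and depends on finitely many weights and noises.

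Let $(\pi_i)$ be such a family in a configuration $\zeta'$, and write $P=\sum_iP_{K'}(\pi_i)$. In another configuration $\zeta$, replace by a walk each jump whose noise or endpoint weight has changed. This gives
\[
f_\Lambda(\zeta)\le\sum_iX(\pi_i)(\zeta')+\sum_jc_j\mathbf 1\{\zeta_j\ne\zeta'_j\},
\]
where $c_j$ is $b$ times the total length of the jumps that depend on coordinate $j$. Admissibility gives $\sum_jc_j^2\le6b^2K'P$. Choose the family as a function of $\zeta'$, and write $\E'$ for expectation under $\mathbf P'$. By \eqref{eq:marton} and Cauchy--Schwarz,
\[
\E f\le\E'\sum_iX(\pi_i)+\big(12b^2K'H\E'P\big)^{1/2}\le\E'\Big[\sum_iX(\pi_i)+3b^2P\Big]+K'H .
\]
This holds for every $\mathbf P'$. The variational formula $\log\E e^Z=\sup_{\mathbf P'}(\E'Z-H)$ gives the claim.

(ii) Now take the minimizer in $\zeta$ and repair it in $\zeta'$. The second inequality in \eqref{eq:marton} gives $\E'f-\E f\le3b^2\lambda K\E P_K(\pi)+H/\lambda$, and we conclude in the same way.
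\end{proof}

Taking $\xi=0$ and singletons in (i), and using \eqref{eq:subadd}, we obtain for points $z_i,z_i'$, $0\le i\le m$, and $K\ge1$,
\begin{equation}\label{eq:conc}
\E\exp\Big(\frac1K\sup\sum_{i=0}^m\big[\mu(z_i'-z_i)-T(\pi_i)-C_1P_K(\pi_i)\big]\Big)\le e^{C(m+1)} .
\end{equation}
The supremum is over admissible families of paths $\pi_i$ from $z_i$ to $z_i'$.

\section{The Geometry of Spindles}\label{sec:geom}

The set $Q(x,t)$ is a symmetric convex body. It contains $\pm x/2$ and a ball of radius $ct$, and it lies in a ball of radius $C(|x|+t)$. For $K\ge K_0$, where $K_0$ is a large constant, define
\[
\delta_x(K)=\inf\{t>0:g(K)\,w(x,t)\le1\}.
\]
This will bound the total time saved between $0$ and $x$ by the jumps longer than $K$. We replace $h$ by $h\vee K_0$, which changes nothing for large $|x|$.

\begin{lem}[Growth of spindles]\label{lem:w}
For $\lambda\ge1$,
\begin{gather}
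c(1+|x|/t)\le w(x,t)\le C(1+|x|/t)^d,\label{eq:w1}\\
\lambda^{-d}w(x,t)\le w(x,\lambda t)\le w(x,t),\qquad w(x,\lambda t)\le C\big(1+w(x,t)/\lambda\big).\label{eq:w2}
\end{gather}
Consequently $\delta_{\lambda x}=\lambda\delta_x$, $\delta_x(h(x))\le h(x)$, and for $t\ge1$ and $K\ge K_0$,
\begin{gather}
c\lambda^{-d-\beta}\Psi_x(t)\le\Psi_x(\lambda t)\le C\lambda^{-\beta/2}\Psi_x(t),\qquad c|x|^{1/(1+\beta)}\le h(x)\le C(1+|x|)^{1-c},\label{eq:Psi}\\
\delta_x(K)\le C\lambda^\beta\delta_x(\lambda K),\qquad \delta_x(K)\ge cK^{-\beta}|x|,\label{eq:d1}\\
\delta_x(\lambda K)\le C\lambda^{-\beta/2d}\delta_x(K).\label{eq:d2}
\end{gather}
\end{lem}

\begin{proof}
The spindle contains the $ct$-neighborhood of the segment $[0,x]$, which gives \eqref{eq:w1}. The function $q\mapsto\mu(x/2+q)+\mu(x/2-q)-\mu(x)$ is convex and vanishes at $0$. Hence $Q(x,t)\subset Q(x,\lambda t)\subset\lambda Q(x,t)$, which gives the first part of \eqref{eq:w2}.

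Let $\Sigma(x,t)$ be the $(d-1)$-dimensional volume of $Q(x,t)\cap x^\perp$. For $t\le|x|$,
\begin{equation}\label{eq:section}
\Vol Q(x,t)\asymp|x|\,\Sigma(x,t).
\end{equation}
Indeed, $Q(x,t)$ contains the double cone over this section with apexes $\pm x/2$, and by Brunn's theorem no parallel section is larger. Since $\Sigma(x,\lambda t)\le\lambda^{d-1}\Sigma(x,t)$, we get $w(x,\lambda t)\le Cw(x,t)/\lambda$ when $\lambda t\le|x|$. Otherwise $w(x,\lambda t)\le C$.

The remaining claims follow from \eqref{eq:g}, \eqref{eq:w1}, \eqref{eq:w2} and $w(\lambda x,\lambda t)=w(x,t)$. For example, with $\delta=\delta_x(\lambda K)$ and $B\ge1$ we have $g(K)w(x,B\lambda^\beta\delta)\le Cg(K_0)+C/B$. This is at most $1$ for large $K_0$ and $B$, which gives the first part of \eqref{eq:d1}.
\end{proof}

The next lemma replaces a curvature assumption. It tilts $\mu$ by a linear function so that the result grows in all directions at a rate set by the spindle.

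\begin{lem}[Frames]\label{lem:frame}
Let $x\ne0$, $t>0$ and $Q=Q(x,t)$. There is $\xi\in\R^d$ such that $F(y)=\mu(y)-\xi\cdot y$ satisfies
\begin{equation}\label{eq:frame}
F(x)\le t,\qquad F\le2t\ \text{ on }x/2+Q,\qquad F(y)\ge\frac{t}{4d}\|y\|_Q\ \text{ for all }y .
\end{equation}
Moreover, for $M,s>0$, $K\ge1$ and $z\in\R^d$,
\begin{gather}
F(y)\le Ms\quad\Longrightarrow\quad w(y,s)\le C_Mw(x,t),\label{eq:compare}\\
\sum_{y\in\Z^d}e^{-F(y-z)/K}\le CK^dw(x,t).\label{eq:sum}
\end{gather}
\end{lem}

We call $(\xi,F,Q)$ a \emph{frame} for $(x,t)$. Whenever a frame is in use, $X$ and $X_K$ are defined with its $\xi$. Note that $F$ is subadditive and positively homogeneous, and that $|\xi\cdot y|\le b|y|$.

\begin{proof}
Let $B^\circ=\{\eta:\eta\cdot y\le\mu(y)\text{ for all }y\}$, and call $\mu(x)-\eta\cdot x$ the \emph{depth} of $\eta\in B^\circ$. The points of depth at most $t$ form a convex body $\mathcal C$. By John's theorem there are a point $\xi$ and a centered ellipsoid $E$ with $\xi+E\subset\mathcal C\subset\xi+dE$. Then $F(x)\le t$, and $F(y)\ge h_E(y):=\max_{\eta\in E}\eta\cdot y$.

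For the third claim in \eqref{eq:frame}, we show that $h_E(q)\le t/4d$ implies $q\in Q$. Let $\xi^*\in B^\circ$ have depth $0$, and let $\eta\in B^\circ$ have depth $s$. By convexity, $\eta-\xi^*\in2d\max\{1,s/t\}E$. Therefore
\[
\eta\cdot(x/2\pm q)\le\tfrac12\mu(x)-\tfrac12s\pm\xi^*\cdot q+\tfrac12\max\{s,t\}\le\tfrac12(\mu(x)+t)\pm\xi^*\cdot q .
\]
Maximize over $\eta$ for each sign and add. This gives $q\in Q$.

If $z\in S(y,s)$, then $F(z)\le F(z)+F(y-z)\le F(y)+s$. With $(y,s)=(x,t)$ this is the second claim in \eqref{eq:frame}. If $F(y)\le Ms$, it gives $S(y,s)\subset4d(M+1)(s/t)Q$, which is \eqref{eq:compare}. Finally, $F$ is $2b$-Lipschitz, so the sum in \eqref{eq:sum} is at most $C\int e^{-t\|y\|_Q/4dK}dy\le C(K/t)^d\Vol Q$.
\end{proof}

\begin{lem}[Smaller increments have smaller scales]\label{lem:contract}
There is $c_1\in(0,1)$ with the following property. Let $|x|$ be large, $h(x)\le t\le|x|$ and $1/|x|\le\eps\le1$, and take a frame for $(x,t)$. Put $\sigma=(\eps\Psi_x(t))^{c_1}t$. Then $\sigma\ge1$, and
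\[
F(y)\le M\eps t\quad\Longrightarrow\quad|y|\le C_M\eps|x|\ \text{ and }\ h(y)\le C_M\sigma .
\]
\end{lem}

\begin{proof}
We have $\eps\Psi_x(t)\ge c|x|^{-1-\beta}$ and $t\ge c|x|^{1/2}$. So $\sigma\ge1$ for a small $c_1\le1/(d+\beta)$. The bound on $|y|$ follows from \eqref{eq:frame}. Put $a=\sigma/t\le1$. By \eqref{eq:compare}, $w(y,\eps t)\le C_Mw(x,t)$. Using \eqref{eq:g} and \eqref{eq:w2} in the two cases $a\ge\eps$ and $a<\eps$,
\[
\Psi_y(\sigma)\le C+C_Ma^{-\beta}\max\{\eps/a,(\eps/a)^d\}\Psi_x(t)\le C+C_Ma^{-d-\beta}\eps\Psi_x(t)\le C_M .
\]
Now apply \eqref{eq:Psi}.
\end{proof}

\section{Two Master Estimates}\label{sec:master}

The statements of Section~\ref{ssec:budget} are written for paths from $0$ to $x\ne0$. They hold with the same proofs and constants for paths from any $z\in\R^d$ to $z+x$.

\subsection{The jump budget}\label{ssec:budget}
\begin{lem}[Jumps of one scale]\label{lem:count}
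Given $M\ge1$, for $K\ge K_0(M)$ every admissible path $\pi$ from $0$ to $x$ satisfies
\[
MKN_K(\pi)\le T(\pi)-\mu(x)+C_1P_K(\pi)+C_M\delta_x(K)+KY .
\]
\end{lem}

\begin{proof}
Take a frame for $(x,t)$ with $t=B\delta_x(K)$. By \eqref{eq:w2}, $g(K)w(x,t)\le Cg(K)+C/B$. This is as small as we wish once $B$ and $K_0(M)$ are large.

Consider a sequence $\mathbf e=(u_iv_i)_{i=1}^m$ of vertex-disjoint edges of scale $K$. Put $v_0=0$, $u_{m+1}=x$ and $y_i=u_{i+1}-v_i$. Let $Z_{\mathbf e}$ be the exponential in \eqref{eq:conc} for paths from $v_i$ to $u_{i+1}$, with the supremum restricted to families that make no jump at a vertex of $\mathbf e$. Then $\E Z_{\mathbf e}\le e^{C(m+1)}$. Also, $Z_{\mathbf e}$ is independent of the event $J_{\mathbf e}$ that all edges of $\mathbf e$ are jumps. Define
\[
Z=\sum_{m\ge0}\sum_{\mathbf e}\mathbf 1_{J_{\mathbf e}}Z_{\mathbf e}\exp\Big((3M+3b)m-\frac1K\sum_{i<m}F(y_i)\Big).
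\]
By Lemma~\ref{lem:density}(i) and \eqref{eq:sum}, $\E Z\le C\sum_m\big(Ce^{3M}g(K)w(x,t)\big)^m\le C$.

Given $\pi$, let $\mathbf e$ consist of $m\ge N_K(\pi)/3$ vertex-disjoint jumps of scale $K$, in the order of traversal. Delete them, and replace by walks the at most $2m$ other jumps that touch them. Each replacement raises $T+C_1P_K$ by at most $bK$. Hence
\[
T(\pi)+C_1P_K(\pi)\ge\sum_{i=0}^m\mu(y_i)-K\log Z_{\mathbf e}-2bKm .
\]
Since $\sum_iy_i=x-\sum_i(v_i-u_i)$ and $F(x)\le t$, we have $\sum_i\mu(y_i)\ge\sum_iF(y_i)+\mu(x)-t-bKm$. It follows that
\[
3MKm\le T(\pi)-\mu(x)+C_1P_K(\pi)+t+K\log Z .
\]
Take $Y=(\log Z)_+$.
\end{proof}

The term $P_K(\pi)$ involves jumps of all scales, so Lemma~\ref{lem:count} is a linear system of inequalities for the counts $N_K(\pi)$. We solve it by weighting a jump with $|e|^r$, where $1+\beta<r<2$.

\begin{prop}[Jump budget]\label{prop:budget}
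Given $\eta>0$, for $K\ge K_0(\eta)$ every admissible path $\pi$ from $0$ to $x$, with jumps of length at most $K$ and $T(\pi)\le b|x|$, satisfies
\[
P_K(\pi)\le\eta\,(T(\pi)-\mu(x))_++C_\eta\big(\delta_x(K)+KY\big).
\]
\end{prop}

\begin{proof}
Fix $r\in(1+\beta,2)$ and a large $M$. Let $\Gamma=K^{1-r}\sum_e|e|^r$, summed over the jumps of $\pi$, so that $P_K(\pi)\le\Gamma$. Consider the scales $K_j=2^{-j}K\ge K_0(M)$, $j\ge0$, and put $a_j=2^{-j(r-1)}$.

Jumps below all these scales contribute at most $C_MK^{1-r}L(\pi)$ to $\Gamma$. By \eqref{eq:length} and \eqref{eq:d1}, this is at most $C_M(\delta_x(K)+KY)$. The other jumps contribute at most $\sum_ja_jK_jN_{K_j}(\pi)$. Because $1<r<2$, each jump satisfies
\[
\sum_ja_j\min\{|e|^2/K_j,|e|\}\le CK^{1-r}|e|^r,
\]
and so $\sum_ja_jP_{K_j}(\pi)\le C\Gamma$. Because $r-1>\beta$, \eqref{eq:d1} gives $\sum_ja_j\delta_x(K_j)\le C\delta_x(K)$.

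Multiply the inequality of Lemma~\ref{lem:count} at scale $K_j$ by $a_j$ and sum over $j$. We obtain
\[
M\Gamma\le C\Gamma+C(T(\pi)-\mu(x))_++C_M\big(\delta_x(K)+KY\big),
\]
where $C$ does not depend on $M$. Take $M$ large.
\end{proof}

We now fix $\eta\in(0,1)$ with $1+2b\eta<2^{\beta/2d}$, and take $K_0\ge K_0(\eta)$.

\begin{cor}\label{cor:trunc}
Let $K\ge K_0$.
\begin{enumerate}
\item $(\mu(x)-T_K(0,x))_+\le C(\delta_x(K)+KY)$.
\item $\mu_K(x)-\mu(x)\le C\delta_x(K)$. Moreover, an admissible $T_K$-geodesic $\pi_N$ from $0$ to $Nx$ satisfies $\limsup_NN^{-1}\E P_K(\pi_N)\le C\delta_x(K)$.
\item With $D=(\E T_K(0,x)-\mu(x))_+$, for all $\lambda\ge0$,
\[
\E e^{\lambda(T_K(0,x)-\E T_K(0,x))}\le\exp\big(C\lambda^2K(D+\delta_x(K)+K)\big).
\]
\end{enumerate}
\end{cor}

\begin{proof}
(i) By \eqref{eq:conc} with $m=0$, an admissible $T_K$-geodesic $\pi$ satisfies $\mu(x)-T(\pi)\le C_1P_K(\pi)+KY$. If the left side is positive, Proposition~\ref{prop:budget} bounds the right side as claimed. In particular,
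\begin{equation}\label{eq:pospart}
\E(T_K(0,x)-\mu(x))_+\le D+C(\delta_x(K)+K).
\end{equation}

(ii) Put $\Delta(K)=\mu_K(x)-\mu(x)$. Proposition~\ref{prop:budget} and \eqref{eq:pospart}, applied to $Nx$, give
\[
\limsup_NN^{-1}\E P_K(\pi_N)\le\eta\Delta(K)+C\delta_x(K).
\]
Replacing the jumps of scale $K$ in $\pi_N$ by walks costs at most $2bP_K(\pi_N)$. Hence $\Delta(K/2)\le(1+2b\eta)\Delta(K)+C\delta_x(K)$. Iterating,
\[
\Delta(K)\le C\sum_{j=1}^J(1+2b\eta)^j\delta_x(2^jK)+(1+2b\eta)^J\Delta(2^JK).
\]
The sum is at most $C\delta_x(K)$ by \eqref{eq:d2}. The last term tends to $0$ as $J\to\infty$ by Lemma~\ref{lem:length}.

(iii) Apply Proposition~\ref{prop:budget} to the minimizer in Lemma~\ref{lem:conc}(ii). Let $\Lambda\uparrow\Z^d$, using bounded convergence, and then use \eqref{eq:pospart}.
\end{proof}

\subsection{The mean passage time}
For $R\ge1$ let $A(R)$ be the smallest $A\ge1$ such that
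\[
\E T_{h(y)}(z,z+y)\le\mu(y)+Ah(y)\qquad\text{for all }z\in\R^d,\ |y|\le R .
\]
It is finite. By Corollary~\ref{cor:trunc}(iii), for $|y|\le R$, $K\ge h(y)$ and $s\ge0$,
\begin{equation}\label{eq:uptail}
\pr\big(T_K(z,z+y)>\mu(y)+A(R)h(y)(1+s)\big)\le e^{-cs^2}.
\end{equation}
Our aim is to bound $A(R)$. We first make \eqref{eq:uptail} uniform over a small copy of the spindle. Given a frame for $(x,t)$, and given $\eps$ and $K$, put
\[
U^-(z)=\sup_{a\in z+\eps Q}X_K(z-2\eps x,a),\qquad U^+(z)=\sup_{a\in z+\eps Q}X_K(a,z+2\eps x).
\]

\begin{lem}[Chaining]\label{lem:chain}
Let $x,t,\eps,\sigma$ be as in Lemma~\ref{lem:contract}. If $C\sigma\le K\le\infty$ and $R\ge C\eps|x|$, then for $s\ge0$,
\[
\pr\big(U^\pm(z)>C\eps t+CA(R)\sigma(1+s)\big)\le Ce^{-cs^2}.
\]
\end{lem}

\begin{proof}
We treat $U^-$; for $U^+$ the chain is reversed. Let $\eps_k=2^{-k}\eps$. There are maps $p_k$ on $z+\eps Q$, each taking at most $C^k$ values, with $p_0\equiv z$ and $a-p_k(a)\in\eps_kQ$. Put $a_k=p_k(a)-2\eps_kx$. Then
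\[
a_{k+1}-a_k\in2\eps_k(x/2+Q),\qquad\text{so}\qquad F(a_{k+1}-a_k)\le4\eps_kt .
\]
Stop at the last $k$ with $\eps_k\ge1/|x|$. There $|a-a_k|\le C$, so $X_K(a_k,a)\le C$.

At each earlier level, Lemma~\ref{lem:contract} gives $|a_{k+1}-a_k|\le R$ and $h(a_{k+1}-a_k)\le C2^{-c_1k}\sigma$. Apply \eqref{eq:uptail}, with $s+C(k+1)$ in place of $s$, to the at most $C^{k+1}$ pairs $(a_k,a_{k+1})$. Outside an event of probability $Ce^{-cs^2}$, all levels and all pairs satisfy
\[
X_K(a_k,a_{k+1})\le4\eps_kt+CA(R)2^{-c_1k}\sigma(1+s+k).
\]
Sum over $k$.
\end{proof}

\begin{prop}[Bound on the mean]\label{prop:mean}
$\sup_RA(R)<\infty$.
\end{prop}

\begin{proof}
Suppose that $A=A(R)$ is large. Choose $z$ and $|x|\le R$ such that, with $K=h(x)$,
\[
\E T_K(z,z+x)-\mu(x)\ge AK/2 .
\]
Then $A\le2b|x|$, so $|x|$ is large. Take a frame for $(x,K)$ and put $\phi(y)=\E X_K(0,y)$. Then $\phi+C$ is subadditive, $\phi\ge F-C$, and $\phi(x)\ge AK/2-C$. We will contradict the last inequality. Set
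\[
K'=A^{-1/4}K,\qquad\eps_1=A^{-1/8},\qquad\eps_2=A^{-2/c_1}.
\]
Since $K\ge c|x|^{1/2}$, we have $K'\ge K_0$. Define $U^\pm$ with $\eps=\eps_2$. Then
\begin{equation}\label{eq:EU}
\E U^\pm(z')\le CK'\qquad\text{for all }z'\in\R^d .
\end{equation}
This follows from Lemma~\ref{lem:chain} if $\eps_2\ge1/|x|$, and from $U^\pm\le C\eps_2|x|$ otherwise.

\step{Step 1: cutting a long geodesic.}
Let $\pi$ be an admissible $T_{K'}$-geodesic from $0$ to $Nx$. Put $a_0=0$. Let $a_k$ be the first point of $\pi$ after $a_{k-1}$ with $\|a_k-a_{k-1}\|_Q\ge\eps_1$, where walks are traversed continuously. This gives pieces $\pi_1,\dots,\pi_m$, with $\pi_k$ from $a_{k-1}$ to $a_k$, and a final incomplete piece. A jump of $\pi$ has $Q$-norm at most $CK'/K\le\eps_1$, so $\|a_k-a_{k-1}\|_Q\le2\eps_1$.

Fix a maximal $\eps_2$-separated set $\mathcal Z\ni0$ for $\|\cdot\|_Q$. Choose $z_k\in\mathcal Z$ with $a_k\in z_k+\eps_2Q$ and $z_0=0$, and put $y_k=z_k-z_{k-1}+4\eps_2x$. Since $\|x\|_Q\le2$,
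\begin{equation}\label{eq:yk}
\eps_1/2\le\|y_k\|_Q\le3\eps_1,\qquad\text{and hence}\qquad\phi(y_k)\ge cA^{1/8}K' .
\end{equation}

\step{Step 2: the increments have small mean cost.}
Consider a deterministic sequence $\mathbf z=(z_0,\dots,z_m)$ in $\mathcal Z$ with $z_0=0$ that obeys \eqref{eq:yk}. Let $f_k$ be the infimum of $X_K$ from $z_{k-1}+\eps_2Q$ to $z_k+\eps_2Q$. By the triangle inequality,
\[
X_K(z_{k-1}-2\eps_2x,z_k+2\eps_2x)\le U^-(z_{k-1})+f_k+U^+(z_k).
\]
So \eqref{eq:EU} gives $\E f_k\ge\phi(y_k)-C_2K'$ for a constant $C_2$. Let $Z_{\mathbf z}$ be the exponential in Lemma~\ref{lem:conc}(i) for $f=\sum_kf_k$, and put
\[
Z=\sum_{\mathbf z}Z_{\mathbf z}\exp\Big(C_2m-\frac1{2K'}\sum_k\phi(y_k)\Big).
\]
Given $z_{k-1}$, there are at most $C\eps_2^{-d}$ choices of $z_k$. By \eqref{eq:yk}, for large $A$,
\[
\E Z\le\sum_{m\ge0}\big(CA^{2d/c_1}e^{-cA^{1/8}}\big)^m\le2 .
\]
Now use the term of $Z$ that belongs to the sequence of Step 1. The final piece has $X\ge-C|x|$, so
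\[
\tfrac12\sum_k\phi(y_k)\le X(\pi)+C|x|+C_1P_{K'}(\pi)+K'\log Z .
\]
Take expectations. By Corollary~\ref{cor:trunc}(ii), $F(x)\le K$ and \eqref{eq:d1},
\[
\limsup_NN^{-1}\E\sum_k\phi(y_k)\le C\big(K+\delta_x(K')\big)\le CA^{1/4}K .
\]
Fix a large $N$ and one realization with $\sum_k\phi(y_k)\le CA^{1/4}KN$. In it, $\sum_ky_k=N'x+q$, where $N'=N+4\eps_2m\ge N$ and $\|q\|_Q\le2\eps_1$.

\step{Step 3: reassembling $x$.}
Put $\eps_3=(3d+5)\eps_1/2$. By Carath\'eodory's theorem for cones in $\R^{d+1}$, there are $y^1,\dots,y^{d+1}$ among the $y_k$, and numbers $\lambda_i\ge0$, with
\[
\frac{1-\eps_3}{N'}\sum_k\big(y_k,\phi(y_k)\big)=\sum_{i=1}^{d+1}\lambda_i\big(y^i,\phi(y^i)\big).
\]
Let $y=x-\sum_i\lfloor\lambda_i\rfloor y^i$. Then $\|y-\eps_3x\|_Q\le3(d+1)\eps_1+2\eps_1=2\eps_3$. Thus $y\in2\eps_3(x/2+Q)$, and $F(y)\le C\eps_1K$.

By Lemma~\ref{lem:contract}, $|y|\le R$ and $h(y)\le CA^{-c_1/8}K\le K$. Hence $\phi(y)\le F(y)+Ah(y)\le CA^{1-c_1/8}K$. Subadditivity now gives
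\[
\phi(x)\le\sum_i\lambda_i\big(\phi(y^i)+C\big)+\phi(y)+C\le C\big(A^{1/4}+A^{1-c_1/8}\big)K .
\]
This contradicts $\phi(x)\ge AK/2-C$ once $A$ exceeds a constant.
\end{proof}

\section{Proofs for Passage Times and Geodesics}\label{sec:proofs}

Write $T=T(0,x)$, $h=h(x)$ and $\Psi=\Psi_x$, with $|x|$ large, so that $\Psi(h)=1$. By \eqref{eq:Psi}, $\Psi(t)\ge c(h/t)^{d+\beta}$ for $t\ge h$. Terms of the form $e^{-ct/h}$ or $\exp(-c\Psi(t)^{-c})$ are therefore $O(\Psi(t))$. They are even $o(\Psi(t))$ as $t/h\to\infty$.

\begin{lem}[The longest jump]\label{lem:longest}
Let $\mathcal E_K$ be the event that some geodesic from $0$ to $x$ has its longest jump at scale $K$. There is $C_0$ such that for $K\ge C_0h$,
\[
\E\big[e^{c(\mu(x)-T)/K};\,\mathcal E_K\big]\le C\Psi(K).
\]
\end{lem}

\begin{proof}
Take a frame for $(x,K)$. For $y\ne0$ and $\eps\in(0,1)$, \eqref{eq:compare} and \eqref{eq:w2} give $g(K)w(y,\eps F(y))\le C\eps^{-d}\Psi(K)$. So $\delta_y(K)\le\eps F(y)$ if $C_0=C_0(\eps)$ is large. With $\eps$ small and $\lambda=c/K$, Corollary~\ref{cor:trunc}(i) yields
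\begin{equation}\label{eq:laplace}
\E e^{-\lambda X_K(z,z+y)}\le Ce^{-\lambda F(y)/2}\qquad\text{for all }z,y .
\end{equation}

On $\mathcal E_K$, let $uv$ be the longest jump of the geodesic. Replace the jumps adjacent to it by walks. This gives $X(0,x)\ge X'_K(0,u)+X_K'(v,x)-CK$, where the prime forbids jumps at $u$ and $v$. The primed variables are independent of the event that $uv$ is a jump, and they are at least the unprimed ones. Sum over $u$ and $v$. By Cauchy--Schwarz, \eqref{eq:laplace}, Lemma~\ref{lem:density}(i) and \eqref{eq:sum},
\[
\E\big[e^{-\lambda X(0,x)/2};\,\mathcal E_K\big]\le CK^{-d}g(K)\sum_ue^{-\lambda F(u)/4}\le C\Psi(K).
\]
Finally, $X(0,x)\le T-\mu(x)+K$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:T} and~\ref{thm:G}]
Theorem~\ref{thm:T}(i) follows from \eqref{eq:uptail} and Proposition~\ref{prop:mean}.

\step{Step 1: upper bounds for the lower tail and the longest edge.}
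Let $K_j=2^jC_0h$. If a geodesic has no jump longer than $C_0h$, then $T=T_{C_0h}(0,x)$. By Corollary~\ref{cor:trunc}(i), Lemma~\ref{lem:longest} and \eqref{eq:Psi}, for $t\ge h$,
\begin{equation}\label{eq:lowtail}
\pr(T\le\mu(x)-t)\le Ce^{-ct/h}+C\sum_{j\ge1}e^{-ct/K_j}\Psi(K_j)\le C\Psi(t).
\end{equation}
The bound $C\Psi_x(t)$ is trivial for $1\le t\le h$ and for bounded $x$. So it holds for all $x$, all $t\ge1$ and all starting points.

Next, Lemma~\ref{lem:longest} and Theorem~\ref{thm:T}(i) give $\pr(\mathcal E_K)\le\pr(T>\mu(x)+K)+C\Psi(K)\le C\Psi(K)$. Summing over $K=2^jt$, $j\ge1$, gives the upper bound in Theorem~\ref{thm:G}(i).

\step{Step 2: confinement.}
Take a frame for $(x,t)$. By \eqref{eq:lowtail} and \eqref{eq:compare}, for all $z$ and $y$,
\begin{equation}\label{eq:Xlow}
\pr\big(X(z,z+y)\le F(y)/2-t\big)\le C\Psi_y(F(y)/2+t)\le C\Psi(t).
\end{equation}
Suppose that a geodesic has no edge longer than $t$ and leaves $x/2+MQ$. Its first vertex $a$ outside satisfies $M<\|a-x/2\|_Q\le M+C$. Cover this shell by $C_M$ translates $z_i+Q$. If $a\in z_i+Q$, then with $\eps=1$ and $K=\infty$ in $U^\pm$,
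\[
X(0,x)=X(0,a)+X(a,x)\ge X(0,z_i+2x)+X(z_i-2x,x)-U^+(z_i)-U^-(z_i).
\]
Apply Lemma~\ref{lem:chain} with $s=\Psi(t)^{-c_1}$, and apply \eqref{eq:Xlow}. Outside an event of probability $C_M\Psi(t)$, the right side is at least $F(z_i+2x)/2-Ct\ge(cM-C)t$ for every $i$. On the other hand, $X(0,x)\le2t$ outside an event of probability $C\Psi(t)$. For a large fixed $M$ these bounds are incompatible. Together with Step 1, this proves Theorem~\ref{thm:G}(ii).

\step{Step 3: planting one long jump.}
Let $Ch\le t\le c|x|$, and keep the frame for $(x,t)$. Apply Lemma~\ref{lem:chain} with $z=x/2$, $\eps=1/4$ and $K=\infty$. Outside an event $\mathcal B$ of probability $C\exp(-c\Psi(t)^{-2c_1})$,
\[
X(0,a)\le Ct\quad\text{and}\quad X(a,x)\le Ct\qquad\text{for all }a\in x/2+Q/4 .
\]
Let $y=Mtx/|x|$ for a large constant $M$. Since $t\le c|x|$, we have $y\in Q/16$ and $\xi\cdot y\ge c'Mt$, with $c'$ independent of $M$.

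Tile $\R^d$ by cubes whose side is a small constant times $t$. At least $cw(x,t)$ of them meet $x/2+Q/16$. For each such cube $D$, both $D$ and $D+y$ lie in $x/2+Q/4$. Each pair $(D,D+y)$ overlaps a bounded number of others, so we can keep $cw(x,t)$ pairs with all their cubes disjoint.

Let $\mathcal H$ be the event that for one of these pairs there are $u\in D$ and $v\in D+y$ with $W_{uv}\le t$. The pairs are independent, so Lemma~\ref{lem:density}(ii) gives $\pr(\mathcal H)\ge c\Psi(t)$. On $\mathcal H\setminus\mathcal B$,
\[
T-\mu(x)\le X(0,x)\le X(0,u)+t-\xi\cdot(v-u)+X(v,x)\le(C-c'M)t\le-t .
\]
If $t/h$ exceeds a large constant, then $\pr(\mathcal B)$ is much smaller than $\Psi(t)$. This gives the lower bound in Theorem~\ref{thm:T}(ii). The range $h\le t\le Ch$ follows by monotonicity.

For Theorem~\ref{thm:G}(iii), discard the pairs in which a cube meets $\mathcal A$. By the assumption on $\mathcal A$, at least half of the pairs remain. Then $\mathcal H$ is independent of the event $\mathcal G$ that every lattice path from $0$ to $x$ inside $\mathcal A$ costs more than $\mu(x)-t$. By \eqref{eq:lowtail}, $\pr(\mathcal G)\ge1/2$. The event $\mathcal G\cap\mathcal H\setminus\mathcal B$ has probability at least $c\Psi(t)$, and on it no geodesic lies in $\mathcal A$.

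\step{Step 4: lower bound for the longest edge.}
Let $M\ge1$ and $Mt\le c|x|$. Step 3 gives $\pr(T\le\mu(x)-Mt)\ge cM^{-d-\beta}\Psi(t)$. As in \eqref{eq:lowtail}, the probability that $T\le\mu(x)-Mt$ while some geodesic has no edge longer than $t$ is at most
\[
Ce^{-cMt/h}+C\sum_{K_j\le2t}e^{-cMt/K_j}\Psi(K_j)\le Ce^{-cM}\Psi(t).
\]
For a large fixed $M$ the difference is at least $c\Psi(t)$. This completes Theorem~\ref{thm:G}(i).

\step{Step 5: first moments.}
By \eqref{eq:g}, \eqref{eq:w1} and \eqref{eq:w2}, $\Psi(\lambda h)\le C\lambda^{-1-\beta/2}$ for $h\le\lambda h\le b|x|$. Since $T\ge0$, integrating the tail bounds gives $\E|T-\mu(x)|\le Ch$. Step 3 gives $\E(\mu(x)-T)_+\ge ch$. Together with \eqref{eq:subadd}, this proves Theorem~\ref{thm:T}(iii), and also
\begin{equation}\label{eq:above}
\E(T(0,x)-\mu(x))_+\ge ch(x).\qedhere
\end{equation}
\end{proof}

\section{Proofs for the Limit Shape and the Exponents}\label{sec:shape}

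\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Suppose that $\{\mu=1\}$ contains a segment, and let $[u_0,u_1]$ be a maximal one. Put $x=n(u_0+u_1)$, so that $\mu(x)=\mu(nu_0)+\mu(nu_1)$. Apply \eqref{eq:above} to the left side of $T(0,x)\le T(0,nu_0)+T(nu_0,x)$, and \eqref{eq:uptail} to the right side. For large $n$ this gives
\begin{equation}\label{eq:key}
h(x)\le C\big(h(nu_0)+h(nu_1)\big).
\end{equation}
We show that $h(nu_0)=o(h(x))$. The same holds for $u_1$ by symmetry, and this contradicts \eqref{eq:key}.

The function $\psi(s)=\mu(u_0/2+su_1)+\mu(u_0/2-su_1)-1$ is convex, nonnegative and zero at $0$. It is positive for $s>0$. Otherwise $\mu(u_0/2-su_1)=1/2-s$ for some small $s>0$, and the segment would extend beyond $u_0$.

Fix $\eps>0$, let $t=\eps h(x)$, and define $s_n>0$ by $\psi(s_n)=t/n$. Then $s_n\to0$, because $h(x)=o(n)$. The vector $s_nnu_1$ lies on the boundary of $Q(nu_0,t)$. Hence the translates of $S(nu_0,t)$ by integer multiples of $3s_nnu_1$ are disjoint. By the triangle inequality,
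\[
S(nu_0,t)+[0,1]\,nu_1\subset S(x,t).
\]
So $\Vol S(nu_0,t)\le3s_n\Vol S(x,t)$, and by \eqref{eq:Psi},
\[
\Psi_{nu_0}(t)\le3s_n\Psi_x(\eps h(x))\le Cs_n\eps^{-d-\beta}\longrightarrow0 .
\]
Thus $h(nu_0)\le\eps h(x)$ for large $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
(i) The lower bound is in \eqref{eq:Psi}. By Theorem~\ref{thm:convex}, $S(u,s)$ decreases to the segment $[0,u]$ as $s\downarrow0$. Hence $w(nu,t)=o((n/t)^d)$ when $t=o(n)$, which gives the upper bound.

(ii) The almost-everywhere statement is Alexandrov's theorem. Let $H$ be the Hessian at $u$. For $q\perp u$ with $q/n\to0$,
\[
\mu(nu/2+q)+\mu(nu/2-q)-\mu(nu)=\frac2n\big(q\cdot Hq+o(|q|^2)\big).
\]
So for small $t/n$ the section $Q(nu,t)\cap u^\perp$ contains a ball of radius $c\sqrt{nt}$. If $H$ has rank $d-1$, the section also lies in a ball of radius $C\sqrt{nt}$. If not, its diameter divided by $\sqrt{nt}$ tends to infinity as $t/n\to0$. By \eqref{eq:section}, $w(nu,t)/(n/t)^{(d+1)/2}$ is of order one in the first case and diverges in the second. Since $g(h_*(n))\,(n/h_*(n))^{(d+1)/2}\asymp1$, the claims on $h$ follow.

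In the first case, $Q(nu,t)$ lies within distance $C\sqrt{nt}$ of $\R u$. Also, for $t\le cn$, the $t$-neighborhood of a cylinder of radius $c\sqrt{nt}$ about $\R u$ covers a small fraction of the spindle. Apply Theorem~\ref{thm:G}(ii) and (iii), changing $t$ by constant factors. Rounding $nu$ changes $w$ by a bounded factor only.

(iii) Let $u_+$ and $u_-$ maximize and minimize the ratio of $\mu$ to the Euclidean norm. Then $S(nu_+,t)$ contains, and $S(nu_-,t)$ is contained in, the spindle of a multiple of the Euclidean norm. Hence $\Psi_{nu_+}(h_*(n))\ge c$ and $\Psi_{nu_-}(h_*(n))\le C$. By continuity in $u$, there is $u_n$ with $\Psi_{nu_n}(h_*(n))\asymp1$. Now use \eqref{eq:Psi}.
\end{proof}

\section{Discussion and Open Problems}\label{sec:open}

\subsection{Curvature}
We have not shown that the Hessian of $\mu$ has rank $d-1$ in any given direction. By Corollary~\ref{cor:exp}(ii), in almost every direction this is equivalent to the fluctuations having order $h_*(n)$. We expect it to hold everywhere.

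\subsection{Larger values of $\alpha$}
The restriction $\beta<1$ comes from the weight $|e|^r$ in Proposition~\ref{prop:budget}, which needs the exponent in \eqref{eq:d1} to be less than one. If the limit shape is smooth and positively curved, then $\delta_x(K)\asymp|x|g(K)^{2/(d+1)}$, and the corresponding condition is $\beta<(d+1)/2$, that is, $\chi>1/2$. The Flory argument suggests that $\chi$ remains the fluctuation exponent until it meets that of the nearest-neighbor model. For $d=2$ this would happen at $\alpha=1+7/\kappa$.

\subsection{Limit laws and unbounded local costs}
Theorem~\ref{thm:T} shows that $(T(0,x)-\mu(x))/h(x)$ is tight and that its subsequential limits are nondegenerate, with a Gaussian bound on the upper tail and polynomial bounds on the lower tail. We do not prove convergence. Also, (A2) is used every time a jump is replaced by a walk, so exponential noises are covered only with capped nearest-neighbor edges. We expect the results to hold without the cap.

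\end{document}
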